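\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbh}{\mathbb{H}^2}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PSL}{\operatorname{PSL}_2}
\newcommand{\si}{|\gamma\cap\gamma|}

\title{Shortest closed geodesics with many self-intersections on hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $k\geqslant10^6$ the shortest closed geodesic with at least $k$ self-intersections, among all orientable hyperbolic $2$-orbifolds, has length $2\cosh^{-1}\left(\frac12\csc\frac{\pi}{2k+2}\right)$ and lies on the $(2,3,2k+2)$ triangle orbifold. If the geodesic must avoid the cone points, the minimum is attained on the $(2,3,2k+3)$ orbifold. If the cone points have order at most $k$, it is attained on the modular surface. In each case the minimizer is unique.
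\end{abstract}

\section{Introduction}

Discreteness imposes universal constraints on a Fuchsian group, and one of them is that a closed geodesic which crosses itself many times cannot be short. How short can a geodesic with $k$ self-intersections be, and for which group is the minimum attained? For torsion-free groups and large $k$ the answer is known. We consider the question for all Fuchsian groups.

Let $M_k$ be the infimum of the lengths of closed geodesics with at least $k$ self-intersections on orientable hyperbolic surfaces. Yamada \cite{Y} found $M_1=2\cosh^{-1}3$. Basmajian \cite{B93,B13} showed that $M_k$ tends to infinity at a logarithmic rate and raised the problem of determining it. Shen and Wang \cite{SW} proved $M_k\sim2\log k$. Basmajian, Parlier and Vo \cite{BPV} obtained the exact value for $k\geqslant10^{13350}$, and Shen \cite{S} lowered the threshold:

\begin{thm}[\cite{BPV,S}]\label{thm:old}
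For $k>1750$ one has $M_k=2\cosh^{-1}(2k+1)$. This length is realized by a geodesic winding around a cusp of the thrice-punctured sphere.
\end{thm}

Less is known in the presence of torsion. By work of Pommerenke and Purzitsky \cite{PP} and of Nakanishi \cite{N}, the shortest nonsimple closed geodesic on an orientable hyperbolic $2$-orbifold has trace $1+2\cos\frac{2\pi}7$ and lies on the $(2,3,7)$ triangle orbifold. It passes through a cone point, which led Suzzi Valli \cite{SV} to ask about minimizers that avoid the cone points. He found the shortest such figure eight geodesic on orbifolds without points of order two. We know of no counterpart of Theorem~\ref{thm:old} for orbifolds. Passing to a torsion-free subgroup gives no uniform bound, because the index needed is at least the order of every cone point.

Let $\Gamma$ be any discrete subgroup of $\PSL(\mathbb R)$ and let $\Sigma=\bbh/\Gamma$. A \emph{closed geodesic} on $\Sigma$ is given by a primitive hyperbolic element $\gamma\in\Gamma$, up to conjugacy and inversion. Its length $\ell(\gamma)$ satisfies $|\tr\gamma|=2\cosh(\ell(\gamma)/2)$. We say that two lines \emph{cross} if they have exactly one common point. If $A$ is the axis of $\gamma$, the \emph{self-intersection number} is defined by counting double cosets, as in \cite{CG}:
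\begin{equation}\label{eq:def}
\si:=\tfrac12\,\#\{\langle\gamma\rangle g\langle\gamma\rangle:\ g\in\Gamma,\ gA\text{ crosses }A\}.
\end{equation}
For a geodesic that avoids the cone points this is the usual number of double points, counted with multiplicity.

Let $M_k^{\rm orb}$ be the infimum of $\ell(\gamma)$ over all $\Sigma$ and all closed geodesics with $\si\geqslant k$. Let $M_k^{\rm reg}$ be the same infimum over the geodesics that avoid the cone points. Our main result determines both.

\begin{thm}\label{thm:main}
For $k\geqslant10^6$,
\[
M_k^{\rm orb}=2\cosh^{-1}\left(\frac1{2\sin\frac{\pi}{2k+2}}\right),\qquad
M_k^{\rm reg}=2\cosh^{-1}\left(\frac1{4\sin\frac{\pi}{4k+6}}\right).
\]
Up to isometry, each infimum is attained by exactly one closed geodesic, and this geodesic has exactly $k$ self-intersections. The first lies on the $(2,3,2k+2)$ triangle orbifold and the second on the $(2,3,2k+3)$ triangle orbifold.
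\end{thm}

Both quantities equal $M_k-2\log(2\pi)+o(1)$. In contrast with Theorem~\ref{thm:old}, the extremal orbifold is compact and changes with $k$. A cusp becomes optimal again when large torsion is excluded:

\begin{thm}\label{thm:modular}
Let $k\geqslant10^6$ and suppose that $\Sigma$ has no cone point of order greater than $k$. If $\si\geqslant k$, then
\[
\ell(\gamma)\geqslant2\cosh^{-1}\frac{k+1}2.
\]
Up to isometry, equality holds exactly when $\Gamma=\PSL(\mathbb Z)$ and $\gamma$ is the geodesic of $z\mapsto k+1-1/z$.
\end{thm}

We count crossings separately in a thick and a thin part, as in \cite{SW,BPV,S}. Section~\ref{sec:2} derives from J{\o}rgensen's inequality a decomposition that treats cone points, cusps and short geodesics alike. Orbifolds have no lower bound on the injectivity radius near a cone point, so in Section~\ref{sec:3} we sort the thick crossings by angle as well as by position. Section~\ref{sec:4} bounds the thin crossings by winding numbers. In Section~\ref{sec:5} we show that a single arc carries most of the crossings of a short geodesic. This forces J{\o}rgensen's inequality to be close to an equality, and we then identify both $\Gamma$ and $\gamma$.

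The proof also gives $\si\leqslant\pi\sinh\frac L2+O\big((L+1)e^{L/4}\big)$ for every closed geodesic of length $L$ on every $\Sigma$, with explicit constants (Corollary~\ref{cor:all}). We do not determine the minima for $k<10^6$. Some restriction on $k$ is necessary, since the signature $(2,3,2k+2)$ is not hyperbolic for $k\leqslant2$.

\section{Neighborhoods of cone points, cusps and short geodesics}\label{sec:2}

We use the following standard facts about Fuchsian groups, together with the hyperbolic trigonometry in \cite{Be}. Each nontrivial element of $\Gamma$ lies in a unique maximal cyclic subgroup $C$, its centralizer. The normalizer $\widehat C$ of $C$ equals $C$, except possibly when $C$ is hyperbolic. In that case $[\widehat C:C]\leqslant2$, and $\widehat C\setminus C$ consists of half-turns about points of the axis. A hyperbolic element commutes with every element of $\Gamma$ with which it shares a fixed point. An elementary Fuchsian group is cyclic or infinite dihedral. Hence two noncommuting elements, neither of which is a half-turn, generate a nonelementary group.

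J{\o}rgensen's inequality \cite{J} states that if $\langle g,h\rangle$ is discrete and nonelementary, then
\begin{equation}\label{eq:J}
|\tr^2g-4|+|\tr[g,h]-2|\geqslant1.
\end{equation}
If $X,Y$ are the traceless parts of matrices representing $g,h$, then
\begin{equation}\label{eq:comm}
\tr[g,h]-2=-\det(gh-hg)=-\det(XY-YX).
\end{equation}

\subsection{A displacement function}

Given $z\in\bbh$, use the disk model centered at $z$ and write $g=\pm\left(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right)$ with $|a|^2-|b|^2=1$. Define
\[
u(g,z):=\max\{|b|,|\im a|\}.
\]
Since $|b|=\sinh\frac12d(z,gz)$, we have the invariant expression
\begin{equation}\label{eq:u}
u(g,z)^2=\sinh^2\tfrac12d(z,gz)+\max\left\{0,\,1-\tfrac14\tr^2g\right\}.
\end{equation}
In particular $u(g,z)\geqslant1$ when $g$ is a half-turn.

For a maximal cyclic subgroup $C$, choose a generator $R$ as in the table below, after conjugation, and put $u_C(z):=u(R,z)$ and $\beta:=\tr^2R-4$. Here $r$ is the distance from $z$ to the fixed point or to the axis of $R$. The last column defines a function $[x]$ attached to $C$.
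\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|c|c|c}
C&R&u_C(z)&\beta&[x]\\ \hline
\text{elliptic of order }n&\text{rotation by }2\alpha=2\pi/n&\sin\alpha\cosh r&-4\sin^2\alpha&\sin(\alpha x)/\sin\alpha\\
\text{parabolic}&z\mapsto z+1&1/(2\im z)&0&x\\
\text{hyperbolic}&z\mapsto e^{2\alpha}z,\ \alpha>0&\sinh\alpha\cosh r&4\sinh^2\alpha&\sinh(\alpha x)/\sinh\alpha
\end{array}
\]
We have $u_C(z)\leqslant u(c,z)$ for all $c\in C\setminus\{1\}$, and the sublevel sets of $u_C$ are convex. Moreover,
\begin{equation}\label{eq:bracket}
[x]\geqslant\tfrac2\pi x\quad(C\text{ elliptic},\ 0\leqslant x\leqslant\tfrac n2),\qquad
[x]>x\quad(C\text{ hyperbolic},\ x>1).
\end{equation}

\subsection{Thick and thin parts}

Define two nested, possibly empty, neighborhoods
\[
N_0(C):=\{z:u_C(z)\leqslant\tfrac14\},\qquad N_1(C):=\{z:u_C(z)\leqslant\tfrac38\}.
\]

\begin{lemma}\label{lem:collar}
Let $C\neq C'$ be maximal cyclic subgroups. If $u=u_C(z)<1$ and $u'=u_{C'}(z)<1$, then
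\[
4u^2+16u^2u'^2\geqslant1.
\]
In particular $N_1(C)\cap N_1(C')=\emptyset$.
\end{lemma}

\begin{proof}
The generators $R,R'$ do not commute and are not half-turns, so \eqref{eq:J} applies. In the disk model centered at $z$, write their traceless parts as
\[
X=\begin{pmatrix}ip&b\\ \bar b&-ip\end{pmatrix},\qquad Y=\begin{pmatrix}ip'&b'\\ \overline{b'}&-ip'\end{pmatrix},
\]
where $p,p'$ are real, $|p|,|b|\leqslant u$ and $|p'|,|b'|\leqslant u'$. Then $|\tr^2R-4|=4\,\big||b|^2-p^2\big|\leqslant4u^2$. By \eqref{eq:comm},
\[
|\tr[R,R']-2|=4\,\Big||pb'-p'b|^2-\big(\im(b\overline{b'})\big)^2\Big|\leqslant16u^2u'^2.
\]
This proves the inequality. The last statement follows from $4(\frac38)^2+16(\frac38)^4<1$.
\end{proof}

The \emph{thin part} of $\bbh$ is the union of all the sets $N_0(C)$, and the \emph{thick part} is its complement. Both are $\Gamma$-invariant. At a point $z$ of the thick part, $u(g,z)>\frac14$ for every $g\in\Gamma\setminus\{1\}$.

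\section{Crossing estimate in the thick part}\label{sec:3}

From now on $\gamma$ is a closed geodesic of length $L$ with $\si>0$. Parametrize its axis by arclength so that $\gamma A(s)=A(s+L)$.

If $gA$ crosses $A$, there are unique $s,t$ with $A(s)=gA(t)$. Let $\theta\in(-\pi,\pi)\setminus\{0\}$ be the angle from the oriented line $A$ to the oriented line $gA$. Each double coset in \eqref{eq:def} has exactly one representative with $s,t\in[0,L)$. Call the double coset \emph{thick} or \emph{thin} according to the position of $A(s)$. Replacing $g$ by $g^{-1}$ preserves this property and changes the sign of $\theta$. Therefore
\begin{equation}\label{eq:split}
\si=k_{\rm thick}+k_{\rm thin},
\end{equation}
where the two terms count the thick and the thin double cosets with $\theta>0$.

\begin{thm}\label{thm:thick}
$k_{\rm thick}\leqslant7\left(\frac{25}6L+1\right)^2$.
\end{thm}

\begin{proof}
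Cut $[0,L)$ into $\lceil25L/6\rceil$ intervals of length at most $0.24$, and cut $(0,\pi)$ into seven equal intervals. This divides the set of triples $(s,t,\theta)$ into $7\lceil25L/6\rceil^2$ boxes. It suffices to show that each box contains the triple of at most one thick double coset.

Work in the disk model with $A$ the real diameter and $A(0)=0$. Put
\[
T_s=\begin{pmatrix}\cosh\frac s2&\sinh\frac s2\\ \sinh\frac s2&\cosh\frac s2\end{pmatrix},\qquad
K_\theta=\begin{pmatrix}e^{i\theta/2}&0\\0&e^{-i\theta/2}\end{pmatrix}.
\]
The element with triple $(s,t,\theta)$ is $g=T_sK_\theta T_{-t}$. Suppose that $g'\neq g$ has its triple $(s',t',\theta')$ in the same box. Then
\[
T_{-s}\,g'g^{-1}\,T_s=T_{s'-s}K_{\theta'}T_{t-t'}K_{-\theta}.
\]
With $x=\frac{s'-s}2$, $y=\frac{t-t'}2$, $\psi=\frac{\theta'-\theta}2$ and $\phi=\frac{\theta'+\theta}2$, the first row of this matrix is
\[
a=e^{i\psi}\cosh x\cosh y+e^{-i\phi}\sinh x\sinh y,\qquad
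b=e^{i\phi}\cosh x\sinh y+e^{-i\psi}\sinh x\cosh y.
\]
Since $|x|,|y|\leqslant0.12$ and $|\psi|\leqslant\frac\pi{14}$,
\[
|b|\leqslant\sinh0.24<\tfrac14,\qquad
|\im a|\leqslant\sin\tfrac\pi{14}\cosh^20.12+\sinh^20.12<\tfrac14.
\]
Thus $u(g'g^{-1},A(s))<\frac14$, and the double coset of $g$ is thin.
\end{proof}

\section{Crossing estimate in the thin part}\label{sec:4}

Winding numbers were used to count crossings in cusps and collars in \cite{EP,V,S}. We extend them to cone points. As in \cite{S}, an arc that reaches the inner neighborhood is charged for its length in the outer one.

Let $\calc$ be the set of maximal cyclic subgroups $C$ with $A\cap N_0(C)\neq\emptyset$. For these groups $|\beta|\leqslant\frac14$. No $C\in\calc$ contains $\gamma$. Otherwise $gA\subseteq N_0(gCg^{-1})$ for every $g\in\Gamma$, and by Lemma~\ref{lem:collar} any translate meeting $A$ would equal $A$. It follows that $C\in\calc$ fixes neither endpoint of $A$, and that no nontrivial power of $\gamma$ normalizes $C$.

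The arcs $A\cap N_1(C)$, for $C\in\calc$, are therefore pairwise disjoint and are permuted freely by $\langle\gamma\rangle$. Write $\ell(C)$ for the length of $A\cap N_1(C)$. The sum of $\ell(C)$ over a set of orbit representatives is at most $L$.

\subsection{Winding numbers}

Remove the fixed points of $C$ from $\partial\bbh$, and give what remains a coordinate in which $R$ acts by $x\mapsto x+1$. For elliptic $C$ use the angle at the fixed point divided by $2\alpha$, with values in $\mathbb R/n\mathbb Z$. For parabolic $C$ use the real coordinate. For hyperbolic $C$ use $\frac1{2\alpha}\log|x|$ on each of the two half-lines.

The \emph{winding number} of a line with respect to $C$ is the distance between the coordinates of its endpoints. In the elliptic case it is at most $n/2$. A line is \emph{transversal} if $C$ is hyperbolic and the line crosses the axis of $C$. Otherwise it is \emph{returning}. We write $w(C)$ for the winding number of $A$, and we call $C$ returning or transversal when $A$ is.

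\begin{lemma}\label{lem:length}
Let $C\in\calc$, $\ell=\ell(C)$ and $w=w(C)$.
\begin{enumerate}
\item $\ell\geqslant2\cosh^{-1}\frac32$. In particular $\ell>1.92$ and $e^{\ell/2}>2.6$.
\item If $C$ is returning, then $w+1\leqslant3e^{\ell/2}$.
\item If $C$ is hyperbolic and returning, then $2\alpha w\leqslant\ell+1$.
\item If $C$ is transversal, then $2\alpha w\leqslant\ell$ and $\frac1{2\alpha}\leqslant e^{\ell/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift the parameter so that $u(s):=u_C(A(s))$ is least at $s=0$. Then $u(0)\leqslant\frac14$. If $C$ is elliptic, the angle of parallelism gives $\cosh r(0)=1/\sin(\alpha w)$, and $\cosh r(s)=\cosh r(0)\cosh s$. If $C$ is parabolic, $A$ is a semicircle of diameter $w$. In both cases
\begin{equation}\label{eq:prof1}
u(s)=\frac{\cosh s}{[w]}.
\end{equation}
If $C$ is hyperbolic, we may scale the endpoints of $A$ to have absolute values $e^{\pm\alpha w}$, and we find
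\begin{equation}\label{eq:prof2}
\sinh r(s)=\frac{\cosh s}{\sinh(\alpha w)}\quad\text{(returning)},\qquad
\sinh r(s)=\frac{|\sinh s|}{\cosh(\alpha w)}\quad\text{(transversal)}.
\end{equation}
In all cases $u(s)\leqslant u(0)\cosh s$ and $u(\pm\ell/2)=\frac38$, which proves (1).

For hyperbolic $C$ put
\[
D:=\sinh r(\ell/2)=\frac{\sqrt{9/64-\sinh^2\alpha}}{\sinh\alpha}.
\]
Since $\sinh\alpha\leqslant\frac14$, we have $D>1$ and $\alpha D\geqslant0.98\cdot\frac{\sqrt5}8>0.27$. In the transversal case $D\cosh(\alpha w)=\sinh\frac\ell2$. Hence $\alpha w\leqslant\frac\ell2$ and $0.27/\alpha<D<\frac12e^{\ell/2}$, which proves (4). In the returning case $D\sinh(\alpha w)=\cosh\frac\ell2$. By (1) this is less than $\sinh\frac{\ell+1}2$, which proves (3). The same identity gives $0.27\,w\leqslant\cosh\frac\ell2$.

For elliptic or parabolic $C$, \eqref{eq:bracket} and \eqref{eq:prof1} give $w\leqslant\frac{4\pi}3\cosh\frac\ell2$. So $w\leqslant4.2\cosh\frac\ell2$ in every returning case, and (2) follows from $e^{\ell/2}>2.6$.
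\end{proof}

By (1), $\calc$ has finitely many $\langle\gamma\rangle$-orbits. Choose representatives $C_1,\dots,C_m$, with lengths $\ell_p$ and winding numbers $w_p$, ordered so that
\[
\ell_1\geqslant\dots\geqslant\ell_m,\qquad\ell_1+\dots+\ell_m\leqslant L.
\]
Define
\[
I_{pq}:=\#\{g\in\Gamma:\ gC_qg^{-1}=C_p,\ gA\text{ crosses }A\}.
\]
Inversion shows that $I_{pq}=I_{qp}$. If $gA$ crosses $A$ inside $N_0(C)$, then both $C$ and $g^{-1}Cg$ belong to $\calc$. Thus every thin double coset has a representative counted by some $I_{pq}$, and
\begin{equation}\label{eq:sum}
k_{\rm thin}\leqslant\frac12\sum_pI_{pp}+\sum_{p<q}I_{pq}.
\end{equation}

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item $I_{pp}\leqslant2w_p$ if $C_p$ is returning, and $I_{pp}=0$ if $C_p$ is transversal.
\item For $p<q$ we have $I_{pq}\leqslant2(\ell_p+\ell_q+1)e^{\ell_q/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
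Put $C=C_p$. The elements counted by $I_{pp}$ lie in $\widehat C$. A line never crosses its image under a half-turn, so only powers of $R$ contribute. If $A$ is transversal, no $R^jA$ crosses $A$. If $A$ is returning, its endpoints are linked with those of $cA$ exactly when $c=R^{\pm j}$ with $0<j<w_p$. This proves (1).

For (2) we may assume that $g_0C_qg_0^{-1}=C$ for some $g_0\in\Gamma$. The line $B=g_0A$ has winding number $w_q$ with respect to $C$, and $I_{pq}$ is the number of $c\in\widehat C$ such that $cB$ crosses $A$.

Suppose that $B$ is returning. Its endpoints bound an interval $J$ of coordinate length $w_q$, and $cB$ can cross $A$ only if $cJ$ contains an endpoint of $A$. A given point lies in $cJ$ for at most $w_q+1$ elements $c\in\widehat C$. Here we use that the elements of $\widehat C\setminus C$ exchange the two half-lines. Hence
\[
I_{pq}\leqslant2(w_q+1)\leqslant6e^{\ell_q/2}.
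\]

Suppose that $B$ is transversal, so that $\frac1{2\alpha}\leqslant e^{\ell_q/2}$. If $A$ is returning, the same argument with the two lines exchanged gives
\[
I_{pq}\leqslant2(w_p+1)\leqslant2(\ell_p+2)e^{\ell_q/2}.
\]
If $A$ is also transversal, let $x_\pm$ and $y_\pm$ be the coordinates of the endpoints of $A$ and $B$ on the two half-lines. Then $R^jB$ crosses $A$ exactly when $j$ lies strictly between $x_+-y_+$ and $x_--y_-$. There are at most $w_p+w_q+1$ such $j$. The same holds for the other coset of $C$ in $\widehat C$, if there is one. Hence
\[
I_{pq}\leqslant2(w_p+w_q+1)\leqslant2(\ell_p+\ell_q+1)e^{\ell_q/2}.
\]
Since $\ell_p,\ell_q>1$, each of the three bounds implies (2).
\end{proof}

\subsection{Upper bound for $k_{\rm thin}$}

Put $W:=w_1$ if $m\geqslant1$ and $C_1$ is returning, and $W:=0$ otherwise.

\begin{thm}\label{thm:thin}
$k_{\rm thin}\leqslant W+(2L+5)e^{L/4}+16Le^{L/6}$.
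\end{thm}

\begin{proof}
By \eqref{eq:sum} and Lemmas~\ref{lem:length} and~\ref{lem:pairs},
\[
k_{\rm thin}\leqslant W+\sum_{q=2}^mc_qe^{\ell_q/2},\qquad c_q:=3+2\sum_{p<q}(\ell_p+\ell_q+1).
\]
For $q=2$ we have $c_2\leqslant2L+5$ and $\ell_2\leqslant L/2$. For $q\geqslant3$ we use $(q-1)\ell_q\leqslant\sum_{p<q}\ell_p\leqslant L-\ell_q$ and $q\leqslant L/1.92$ to get
\[
c_q\leqslant3+4(L-\ell_q)+\frac{2L}{1.92}\leqslant5.1L.
\]
Split the indices $q\geqslant3$ into residue classes modulo $3$. Since $3\ell_q\leqslant\ell_{q-2}+\ell_{q-1}+\ell_q$, the lengths in each class add up to at most $L/3$. As $x+y\leqslant xy$ for $x,y\geqslant2$, the numbers $e^{\ell_q/2}$ in each class add up to at most $e^{L/6}$. The terms with $q\geqslant3$ therefore contribute at most $15.3Le^{L/6}$.
\end{proof}

Together with \eqref{eq:split} and Theorem~\ref{thm:thick}, this gives
\begin{equation}\label{eq:total}
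\si\leqslant W+E(L),\qquad E(L):=7\left(\tfrac{25}6L+1\right)^2+(2L+5)e^{L/4}+16Le^{L/6}.
\end{equation}

\section{Total estimate and the extremal geodesics}\label{sec:5}

It remains to compare $W$ with $L$. We first express $L$ through $W$ and the trace of a commutator. When that trace is small, $\gamma$ has the form $R^jS$ with $S^2=(RS)^3=1$. We then count the crossings of these elements exactly and select the shortest.

\subsection{The longest arc}

Let $C=\langle R\rangle\in\calc$ be returning, with winding number $w$, and put $\kappa:=\tr[R,\gamma]-2$.

\begin{lemma}\label{lem:trace}
We have
\[
4\sinh^2\tfrac L2=[w]^2\kappa,\qquad\kappa\geqslant1-|\beta|.
\]
Moreover there is a half-turn $S\in\PSL(\mathbb R)$ with $SRS=\gamma R\gamma^{-1}$ and $\tr^2(RS)=\kappa-\beta$.
\end{lemma}

\begin{proof}
Write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the model of the table in Section~\ref{sec:2}, using the disk centered at the fixed point when $R$ is elliptic. The fixed points $x_1,x_2$ of $\gamma$ satisfy
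\[
(x_1-x_2)^2=\frac{4\sinh^2(L/2)}{c^2},\qquad x_1x_2=-\frac bc.
\]
If $R$ is parabolic, then $\kappa=c^2$ and $w=|x_1-x_2|$, which gives the identity. Otherwise $R$ is diagonal and $\kappa=-\beta bc$. The ratio $x_1/x_2$ is $e^{\pm2\alpha w}$ in the hyperbolic case and $e^{\pm2i\alpha w}$ in the elliptic case. Hence
\[
\beta[w]^2=\frac{(x_1-x_2)^2}{x_1x_2}=\frac{4\sinh^2(L/2)}{-bc},
\]
and the identity follows again. In particular $\kappa>0$. The group $\langle R,\gamma\rangle$ is nonelementary, so \eqref{eq:J} gives $\kappa\geqslant1-|\beta|\geqslant\frac34$.

Let $R^\tau$, $\tau\in\mathbb R$, be the one-parameter group through $R$. In the elliptic, parabolic and hyperbolic cases, $\tr(\gamma R^\tau)$ equals respectively
\[
2\operatorname{Re}(ae^{i\alpha\tau}),\qquad a+d+c\tau,\qquad ae^{\alpha\tau}+de^{-\alpha\tau}.
\]
In the second case $c\neq0$, and in the third $ad=1-\kappa/\beta<0$. So the trace vanishes for some $\tau$. Then $S=\gamma R^\tau$ is a half-turn with $SRS^{-1}=\gamma R\gamma^{-1}$ and $[R,S]=[R,\gamma]$. Since $\tr S=0$, the Fricke identity reads $\tr[R,S]=\tr^2R+\tr^2(RS)-2$, that is, $\kappa=\beta+\tr^2(RS)$.
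\end{proof}

\begin{cor}\label{cor:all}
Every closed geodesic of length $L$ on an orientable hyperbolic $2$-orbifold satisfies
\[
\si\leqslant\pi\sinh\tfrac L2+E(L)+2.
\]
\end{cor}

\begin{proof}
By \eqref{eq:total} it suffices to prove $W\leqslant\pi\sinh\frac L2+2$, and we may assume $W>1$. Lemma~\ref{lem:trace} gives $2\sinh\frac L2\geqslant[W]\sqrt{1-|\beta|}$. If $C_1$ is not elliptic, then $W\leqslant\frac4{\sqrt3}\sinh\frac L2$. If $C_1$ is elliptic, then \eqref{eq:bracket} gives $\pi\sinh\frac L2\geqslant W-W|\beta|$, and $W|\beta|\leqslant\frac\pi{2\alpha}\cdot4\sin^2\alpha\leqslant\frac\pi2$.
\end{proof}

The next lemma is a gap statement in the spirit of Knapp's discreteness criterion \cite{K}. The groups it produces include those for which J{\o}rgensen and Kiikka \cite{JK} found equality in \eqref{eq:J}.

\begin{lemma}\label{lem:gap}
Suppose that $|\beta|\leqslant\frac1{100}$ and $\kappa\leqslant\frac74$. Then $S\in\Gamma$, the element $RS$ has order $3$, and $\gamma$ or $\gamma^{-1}$ is conjugate in $\Gamma$ to $R^jS$ for some integer $j\geqslant1$. If $R$ has order $n$, we can take $j\leqslant n/2$.
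\end{lemma}

\begin{proof}
The group $G=\langle R,S\rangle$ contains $\langle R,\gamma R\gamma^{-1}\rangle\subseteq\Gamma$ with index at most two. So $G$ is discrete, and it is nonelementary because $\gamma C\gamma^{-1}\neq C$.

Put $U=RS$. By Lemma~\ref{lem:trace}, $0.98\leqslant\tr^2U\leqslant1.76$. Hence $U$ is elliptic and $|\tr U|=2\cos\phi$, where
\[
\tfrac14<\tfrac\phi\pi<\tfrac25,\qquad\sin^2\phi\geqslant0.56.
\]
By discreteness $U$ has finite order $q$, and $\phi/\pi$ is a fraction with denominator $q$. Let $V$ be a generator of $\langle U\rangle$ that rotates by $2\pi/q$. The traceless part of $V$ is $\pm\sin(\pi/q)/\sin\phi$ times that of $U$, and $\tr[R,U]=\tr[R,S]$. So \eqref{eq:comm}, and \eqref{eq:J} applied to $\langle R,V\rangle=G$, give
\[
0.99\leqslant\tr[R,V]-2=\kappa\,\frac{\sin^2(\pi/q)}{\sin^2\phi}\leqslant\frac{1.75}{0.56}\sin^2\frac\pi q.
\]
Thus $\sin^2(\pi/q)>\frac14$ and $q\leqslant5$. The only fraction strictly between $\frac14$ and $\frac25$ with denominator at most $5$ is $\frac13$. Hence $q=3$.

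Now $U^{-1}=U^2=R\cdot SRS\in\Gamma$, so $S\in\Gamma$. The element $S\gamma\in\Gamma$ commutes with $R$, so $\gamma=SR^j$ for an integer $j$. Then $\gamma$ is conjugate to $R^jS$ and $\gamma^{-1}=R^{-j}S$, which allows us to normalize $j$ as stated.
\end{proof}

\subsection{The geodesics $R^jS$}

In this subsection we assume only the following. The group $C=\langle R\rangle$ is maximal cyclic in $\Gamma$, with $R$ as in Section~\ref{sec:2} and $|\beta|\leqslant\frac1{100}$. The element $S\in\Gamma\setminus\widehat C$ is a half-turn, and $RS$ has order $3$. Put $G=\langle R,S\rangle$.

Let $z_0$ be the fixed point of $S$. Let $\rho_0$ be the line through $z_0$ and the fixed point of $R$, or, if $R$ is hyperbolic, the line through $z_0$ perpendicular to its axis. Put $\rho_t=R^t\rho_0$, and let $\eta$ be the line through $z_0$ perpendicular to $\rho_0$. Denoting reflections by the same letters as their lines, we have
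\begin{equation}\label{eq:refl}
S=\rho_0\eta,\qquad R^j=\rho_{j/2}\rho_0,\qquad R^jS=\rho_{j/2}\eta.
\end{equation}
Thus $\eta$ and $\rho_{1/2}$ meet at a point $v$ with angle $\pi/3$. If $R$ is elliptic or parabolic, the lines $\rho_0,\eta,\rho_{1/2}$ bound a triangle $\Delta$ with angles $\frac\pi2$, $\frac\pi3$ and $\frac\pi n$ or $0$. Then $G$ is the $(2,3,n)$ triangle group or a conjugate of $\PSL(\mathbb Z)$. If $R$ is hyperbolic, these three lines and the axis of $R$ bound a quadrilateral $\Delta$ with three right angles.

The images of $\Delta$ under $\langle\rho_0,\rho_{1/2}\rangle$ form a convex polygon $P$ with angles $2\pi/3$. Its sides are the segments $\sigma_i\subset R^i\eta$ with midpoints $R^iz_0$, together with the axis when $R$ is hyperbolic. By Poincar\'e's theorem for reflection groups, the $G$-translates of $P$ tile a convex region $\Omega$ side to side, and the stabilizer of $P$ in $G$ is $C$. The fixed points of the elliptic elements of $G$ are the translates of $z_0$, of $v$, and of the center of $R$ if $R$ is elliptic. We have $\Omega=\bbh$ unless $R$ is hyperbolic, in which case $\Omega$ is bounded by the $G$-translates of the axis of $R$.

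Put $x=d(z_0,v)$. Trigonometry in $\Delta$ gives $\cosh x\,\sin\frac\pi3=\frac12|\tr R|$, so
\begin{equation}\label{eq:side}
\sinh^2x=\frac{1+\beta}3.
\end{equation}
On $P$ the function $u_C$ is largest at the vertices, and $d(v,Rv)=2x$. By \eqref{eq:u},
\begin{equation}\label{eq:onP}
u_C^2\leqslant0.34\quad\text{on }P.
\end{equation}

\begin{lemma}\label{lem:max}
If $g\in\Gamma$ and the interiors of $\Omega$ and $g\Omega$ meet, then $g\in G$. In particular $\Gamma=G$ when $R$ is elliptic or parabolic.
\end{lemma}

\begin{proof}
Let $z$ lie in both interiors. After multiplying $g$ on the right by an element of $G$, we may assume $z\in gP$. Put $C'=gCg^{-1}$ and choose a point $z'$ in the nonempty set $N_0(C')$. By \eqref{eq:onP} and convexity, $u_{C'}^2\leqslant0.34$ on the segment $[z,z']$.

If $z'\in\Omega$, then $u_{C''}(z')^2\leqslant0.34$ for some $G$-conjugate $C''$ of $C$. If $z'\notin\Omega$, the segment meets the axis of some $G$-conjugate $C''$ of $C$, and $u_{C''}\leqslant\frac14$ on that axis. In both cases there is a point where one of $u_{C'}^2,u_{C''}^2$ is at most $\frac1{16}$ and the other is at most $0.34$. As $\frac14+0.34<1$, Lemma~\ref{lem:collar} forces $C'=C''$.

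Hence $g=hc$ with $h\in G$ and $c\in\widehat C$, and the interiors of $\Omega$ and $c\Omega$ meet. An element of $\widehat C\setminus C$ would move $\Omega$ to the other side of the axis of $R$. So $c\in C$ and $g\in G$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\gamma=R^jS$, where $j\geqslant1$, and $j\leqslant n/2$ if $R$ has order $n$. Then $|\tr\gamma|=[j]$. If $[j]\geqslant6$, then $\gamma$ is a primitive hyperbolic element of $\Gamma$ and
\[
\si=j-1.
\]
In that case the geodesic meets a cone point if and only if $R$ has order $2j$.
\end{lemma}

\begin{proof}
Represent $R$ by a matrix of positive trace. By the Cayley--Hamilton theorem, $R^j=[j]R-[j-1]I$. Since $\tr S=0$ and $|\tr RS|=1$, we get $|\tr\gamma|=[j]$.

Assume $[j]\geqslant6$. By \eqref{eq:refl}, the axis $A$ of $\gamma$ is the common perpendicular of $\eta$ and $\rho_{j/2}$. Let $z_1=A\cap\eta$ and $y=d(z_0,z_1)=d(z_0,A)$. Diagonalizing $\gamma$ shows that $|\tr(\gamma S)|=2\sinh y\sinh\frac L2$. Also $\gamma S=R^j$ and $\tr^2R^j=4+\beta[j]^2$. With \eqref{eq:side} this gives
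\[
\sinh^2y=\frac{4+\beta[j]^2}{[j]^2-4}=\beta+\frac{4+4\beta}{[j]^2-4}<0.14<\sinh^2x.
\]
So $z_1$ is an interior point of $\sigma_0$, and $\gamma z_1=\rho_{j/2}z_1$ is an interior point of $\sigma_j$. The half-open segment $\delta=[z_1,\gamma z_1)$ is a fundamental domain for $\langle\gamma\rangle$ on $A$. Apart from $z_1$, it lies in the interior of $P$.

Consequently $A$ lies in the interior of $\Omega$ and meets the sides of the tiling exactly at the points $\gamma^iz_1$. By Lemma~\ref{lem:max}, a translation along $A$ that belongs to $\Gamma$ lies in $G$, and so preserves this set of points. Hence $\gamma$ is primitive.

The number $2\si$ counts the $g\in\Gamma$ for which $gA$ crosses $A$ at a point of $\delta\cap g\delta$. Such a $g$ lies in $G$ by Lemma~\ref{lem:max}. The crossing point is not $z_1$, since both lines would be perpendicular to $\sigma_0$ there. It is therefore interior to $P$. Thus $gP=P$ and $g=R^i$, where we take $|i|\leqslant n/2$ in the elliptic case.

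The chord $R^i\delta$ joins $\sigma_i$ to $\sigma_{i+j}$. Comparing the order of the endpoints on $\partial P$, we see that it crosses $\delta$ if $0<|i|<j$ and misses $\delta$ if $|i|>j$. For $i=\pm j$ there is no crossing, because $R^jA=\gamma SA$ and $SA$ does not cross $A$. Hence $\si=j-1$.

Finally, an elliptic element of $\Gamma$ fixing a point of $\delta$ belongs to $G$. Its fixed point is then $z_0$ or the center of $R$. Since $A$ is perpendicular to $\eta$, either possibility forces $A=\rho_0$. So the geodesic meets a cone point exactly when $y=0$, that is, when $\tr R^j=0$. This means that $R$ has order $2j$.
\end{proof}

\subsection{The minimizers}

\begin{thm}\label{thm:structure}
Let $k\geqslant10^6$ and $\si\geqslant k$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $|\tr\gamma|\leqslant\frac23k$;
\item[(b)] $|\tr\gamma|\leqslant k+1$, and $\Sigma$ has no cone point of order greater than $k$.
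\end{enumerate}
Then, up to conjugacy and inversion, $\gamma=R^jS$ as in Lemma~\ref{lem:count}, with $j=\si+1$. The element $R$ is elliptic in case (a) and is not elliptic in case (b).
\end{thm}

\begin{proof}
In both cases $e^{L/2}\leqslant k+1$. The function $E$ is increasing, and $E(2\log t)/t$ is decreasing for $t\geqslant10^6$. At $t=10^6$ the three terms of $E(2\log t)$ are less than $94410$, $60270$ and $44220$. Hence $E(L)\leqslant0.199(k+1)<0.2k$, and \eqref{eq:total} gives
\[
W\geqslant0.8k.
\]
In particular $C_1=\langle R\rangle$ is returning, and Lemma~\ref{lem:trace} gives $\kappa<\tr^2\gamma/[W]^2$.

In case (a), \eqref{eq:bracket} yields $\kappa<\left(\frac{5\pi}{12}\right)^2<\frac74$. In case (b), $R$ is not elliptic, since otherwise $W\leqslant n/2\leqslant k/2$. Thus $[W]\geqslant W$ and $\kappa<\left(\frac{k+1}{0.8k}\right)^2<\frac74$.

Next we check that $|\beta|\leqslant\frac1{100}$. If $R$ is parabolic, $\beta=0$. If $R$ is elliptic, then $\alpha\leqslant\frac\pi{2W}<10^{-4}$. If $R$ is hyperbolic, then $\kappa\geqslant\frac34$ gives
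\[
e^{\alpha(W-1)}\leqslant[W]\leqslant\tfrac2{\sqrt3}(k+1)\leqslant2W,
\]
and again $\alpha<10^{-4}$.

Lemma~\ref{lem:gap} now shows that $\gamma=R^jS$ up to conjugacy and inversion. Here $S\notin\widehat C_1$, because $\gamma$ does not normalize $C_1$. Since $[j]=|\tr\gamma|>[W]\sqrt\kappa>6$, Lemma~\ref{lem:count} gives $j=\si+1$. In case (a) we then have $[j]<j$, so $R$ is elliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
Suppose that $\si\geqslant k$ and $|\tr\gamma|\leqslant k+1$. By Theorem~\ref{thm:structure}(b),
\[
k+1\geqslant[j]\geqslant j=\si+1\geqslant k+1.
\]
So $[j]=j=k+1$, and $R$ is parabolic by \eqref{eq:bracket}. Normalize $R(z)=z+1$. Since $\tr S=0$ and $|\tr RS|=1$, conjugation by a translation makes $S(z)=-1/z$. By Lemma~\ref{lem:max}, $\Gamma=\PSL(\mathbb Z)$, and $\gamma(z)=k+1-1/z$. Conversely, by Lemma~\ref{lem:count} this element is primitive, has trace $k+1$ and has $k$ self-intersections.
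\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $2\leqslant j\leqslant n/2$ put
\[
F(j,n):=\frac{\sin(j\pi/n)}{\sin(\pi/n)}=\sum_{i=0}^{j-1}\cos\frac{(j-1-2i)\pi}n.
\]
The first expression shows that $F$ is strictly increasing in $j$, and the second that it is strictly increasing in $n$. We have
\[
F(k+1,2k+2)=\frac1{\sin\frac\pi{2k+2}},\qquad F(k+1,2k+3)=\frac1{2\sin\frac\pi{4k+6}},
\]
and both numbers are less than $\frac23k$.

The $(2,3,n)$ triangle group is generated by a rotation $R$ through $2\pi/n$ and a half-turn $S$ such that $RS$ has order $3$. For $n=2k+2$ and $n=2k+3$, Lemma~\ref{lem:count} shows that $R^{k+1}S$ is a closed geodesic of trace $F(k+1,n)$ with exactly $k$ self-intersections. For $n=2k+3$ it avoids the cone points. This gives the upper bounds for $M_k^{\rm orb}$ and $M_k^{\rm reg}$.

Conversely, let $\gamma$ be a closed geodesic on any $\Sigma$ with $\si\geqslant k$ and $|\tr\gamma|\leqslant\frac23k$. By Theorem~\ref{thm:structure}(a) and Lemma~\ref{lem:max}, $\Gamma$ is a $(2,3,n)$ triangle group and $\gamma=R^jS$ with $k+1\leqslant j\leqslant n/2$. Hence
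\[
|\tr\gamma|=F(j,n)\geqslant F(k+1,n)\geqslant F(k+1,2k+2),
\]
with equality only for $j=k+1$ and $n=2k+2$. If $\gamma$ avoids the cone points, then $n\geqslant2j+1\geqslant2k+3$ by Lemma~\ref{lem:count}. So $|\tr\gamma|\geqslant F(k+1,2k+3)$, with equality only for $j=k+1$ and $n=2k+3$. The triangle $\Delta$ is determined by $n$ up to isometry, so the pair $(j,n)$ determines both the orbifold and the geodesic. This completes the proof.
\end{proof}

\end{document}
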